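# C\*-simplicity and confined subalgebras: an elementary proof using means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amrutam and Jiang proved that a countable group Γ is C\*-simple if and only if no amenable von Neumann subalgebra of L(Γ) is confined. We prove both directions from the definitions and textbook facts, using three short lemmas about means on Γ. We assume no characterization of C\*-simplicity, and we use neither the Furstenberg boundary nor injective envelopes. Kennedy's theorem on confined subgroups is reproved along the way.

## 1. Introduction

Let $\Gamma$ be a discrete group with left regular representation $\lambda$. Let $C_r^*(\Gamma)\subset L(\Gamma)\subset B(\ell^2\Gamma)$ be its reduced C\*-algebra and its von Neumann algebra, and let $\tau$ be the canonical faithful trace.

A von Neumann subalgebra $M\subset L(\Gamma)$ is *confined* if $\mathbb C1$ is not in the Effros–Maréchal closure of $\{\lambda_sM\lambda_s^*:s\in\Gamma\}$. A subgroup is *confined* if some finite set $F\subset\Gamma\setminus\{e\}$ meets all of its conjugates.

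**Theorem.** *For a discrete group $\Gamma$, the following are equivalent.*

1. *$C_r^*(\Gamma)$ is simple.*
2. *No amenable von Neumann subalgebra of $L(\Gamma)$ is confined.*
3. *No amenable subgroup of $\Gamma$ is confined.*

### Previous results

For countable $\Gamma$, the equivalence (1)⇔(2) is the main theorem of Amrutam and Jiang [AJ, Theorem 1.2]. The equivalence (1)⇔(3) is due to Kennedy [K]. The proofs known to us all rest on one deep theorem, due to Kalantar–Kennedy [KK] and Breuillard–Kalantar–Kennedy–Ozawa [BKKO]: $\Gamma$ is C\*-simple if and only if it acts freely on its Furstenberg boundary $\partial_F\Gamma$.

- In [AJ], (1)⇒(2) is deduced from freeness and strong proximality of $\partial_F\Gamma$ by a hypertrace computation. The converse is deduced from Kennedy's theorem. Kennedy's proof also uses that $\partial_F\Gamma$ is extremally disconnected.
- Amrutam, Fima and Jiang [AFJ] extend the theorem to crossed products, using a generalized Furstenberg boundary.
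- Fima, Oppelmayer and Tao [FOT, Lemma 4.11] show that, for amenable $M$, the function $g\mapsto\|E_M(\lambda_g)\|_2^2$ extends to a state on $C_r^*(\Gamma)$. Here $E_M$ is the trace-preserving conditional expectation. This gives (1)⇒(2) quickly if one quotes the Haagerup–Kennedy theorem that C\*-simplicity implies Powers' averaging property [H, K]. But that theorem contains the difficulty, and it too was derived from the boundary theorem.

### What is new

The proof is new, and it needs none of the results above. Both directions follow from one Schwarz inequality (Lemma 1) and one fact about means: distinct extreme points of a minimal compact convex invariant set of means are disjoint (Lemma 2). That fact has the same proof as the singularity of distinct ergodic measures. The hypothesis of simplicity is used once, to make a permutation representation faithful (Lemma 3). Countability is not needed.

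## 2. Conventions and standard facts

**Amenability.** A von Neumann algebra $M$ is amenable if it is injective. This means that unital completely positive (ucp) maps into $M$ extend to larger unital C\*-algebras. For the equivalent formulation by hypertraces used in [AJ], see [AHO, Proposition 2.4].

We use two textbook facts about an amenable subgroup $H\le\Gamma$. First, $L(H)$ is amenable. Second, the permutation representation of $\Gamma$ on $\ell^2(\Gamma/H)$ extends to $C_r^*(\Gamma)$. The second fact is Hulanicki's theorem combined with continuity of induction [BHV, Appendices F and G].

**Confinement.** The Effros–Maréchal topology is the weakest topology in which $M\mapsto\|\varphi|_M\|$ is continuous for every normal functional $\varphi$. For the equivalent description by upper and lower limits, see [HW, §2].

The functionals $\varphi_g=\tau(\lambda_g^*\,\cdot\,)$ span a dense subspace of the predual of $L(\Gamma)$, and $\|\varphi_e|_M\|=1$ for every $M$. So $M_i\to\mathbb C1$ if and only if $\|\varphi_g|_{M_i}\|\to0$ for all $g\ne e$. Evaluation at $E_M(\lambda_g)$ and the Cauchy–Schwarz inequality give
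$$\|E_M(\lambda_g)\|_2^2\le\|\varphi_g|_M\|\le\|E_M(\lambda_g)\|_2 .$$
Also $\|E_{\lambda_sM\lambda_s^*}(\lambda_g)\|_2=\|E_M(\lambda_{s^{-1}gs})\|_2$. Hence $M$ is not confined if and only if
$$\inf_{s\in\Gamma}\ \sum_{g\in F}\|E_M(\lambda_{s^{-1}gs})\|_2^2=0\qquad\text{for every finite }F\subset\Gamma\setminus\{e\}.\tag{U}$$

**Means.** A *measure* on a set $X$ will be a finite, positive, finitely additive measure on all subsets of $X$, or equivalently a positive functional on $\ell^\infty(X)$. A *mean* is a measure of mass one. Measures and states carry the weak\* topology.

Two means $m,m'$ on $\Gamma$ have a greatest lower bound $m\wedge m'$ among measures, and its mass is
$$(m\wedge m')(\Gamma)=\inf_{A\subset\Gamma}\big(m(A)+m'(A^c)\big).$$
We call $m$ and $m'$ *disjoint* if this number is zero.

The group acts on means by $(sm)(A)=m(s^{-1}A)$. Every stabilizer $\Gamma_m$ is amenable: if $R$ is a set of representatives of the cosets $\Gamma_mt$, then $B\mapsto m(BR)$ is an invariant mean on $\Gamma_m$.

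The group also acts on the states of $B(\ell^2\Gamma)$ by $(s\omega)(x)=\omega(\lambda_s^*x\lambda_s)$. Restriction to the diagonal subalgebra $\ell^\infty(\Gamma)$ is a continuous, affine, equivariant map from states to means.

**Convexity.** A *convex $\Gamma$-set* will be a nonempty, compact, convex, $\Gamma$-invariant set $K$ of means on $\Gamma$. It contains a minimal convex $\Gamma$-set by Zorn's lemma. It has extreme points by the Krein–Milman theorem, and $\Gamma$ permutes them. We use extremality in the following form.

> **(E)** If $m$ is an extreme point of $K$ and $m=\alpha+\beta$, where $\alpha$ and $\beta$ are nonnegative multiples of points of $K$, then $\alpha=\alpha(\Gamma)\,m$.

Given a family $(x_i)_{i\in I}$ in $K$ and a measure $\nu$ on $I$, write $\int x_i\,d\nu(i)$ for the functional $f\mapsto\nu\big(i\mapsto x_i(f)\big)$ on $\ell^\infty(\Gamma)$. It depends linearly and continuously on $\nu$. It lies in $\nu(I)\cdot K$, because finitely supported means are dense in the set of all means on $I$.

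## 3. Three lemmas

**Lemma 1.** *Let $N$ be a unital C\*-algebra with a tracial state $\operatorname{tr}$, and let $\Phi:B(\ell^2\Gamma)\to N$ be ucp. Let $m$ be the restriction of $\operatorname{tr}\circ\,\Phi$ to $\ell^\infty(\Gamma)$. Then for all $g\in\Gamma$ and $A\subset\Gamma$,*
$$\|\Phi(\lambda_g)\|_2^2\le2\big(m(A)+(gm)(A^c)\big).$$

*Proof.* Write $\lambda_g=x+y$ with $x=1_A\lambda_g$ and $y=1_{A^c}\lambda_g$. Then $xx^*=1_A$ and $y^*y=1_{g^{-1}A^c}$. Since $\|z\|_2^2=\operatorname{tr}(zz^*)=\operatorname{tr}(z^*z)$, the Schwarz inequality for $\Phi$ gives
$$\|\Phi(x)\|_2^2\le\operatorname{tr}\Phi(xx^*)=m(A),\qquad\|\Phi(y)\|_2^2\le\operatorname{tr}\Phi(y^*y)=(gm)(A^c).$$
Now use $\|a+b\|_2^2\le2\|a\|_2^2+2\|b\|_2^2$. ∎

**Lemma 2.** *Distinct extreme points of a minimal convex $\Gamma$-set $K$ are disjoint.*

*Proof.* Fix $q\in K$. For a measure $\mu$ on $\Gamma$, put
$$T\mu=\int tq\,d\mu(t).$$
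The map $T$ is linear, continuous and equivariant. It preserves order and mass, and it sends every mean into $K$. It fixes at least one mean, namely any cluster point of the averages $\frac1n\sum_{k=1}^nT^kq$. So the $T$-fixed means form a convex $\Gamma$-set contained in $K$. By minimality, $K$ is exactly the set of $T$-fixed means.

Let $m,m'$ be extreme points of $K$, and put $\rho=m\wedge m'$. Then $T\rho\le Tm=m$ and $T\rho\le Tm'=m'$, so $T\rho\le\rho$. The two masses are equal, so $T\rho=\rho$. Thus $\rho$, $m-\rho$ and $m'-\rho$ are $T$-fixed measures, and hence are nonnegative multiples of points of $K$. By (E),
$$\rho(\Gamma)\,m=\rho=\rho(\Gamma)\,m'.$$
So $m=m'$ or $\rho(\Gamma)=0$. ∎

**Lemma 3.** *Suppose that $C_r^*(\Gamma)$ is simple. Let $K$ be a minimal convex $\Gamma$-set, and let $F\subset\Gamma\setminus\{e\}$ be finite. Then $F\cap\Gamma_m=\emptyset$ for some extreme point $m$ of $K$.*

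*Proof.* Choose an extreme point $m$ for which $|F\cap\Gamma_m|$ is smallest, and let $X=\{sm:s\in\Gamma\}$ be its orbit. Since $\Gamma_m$ is amenable, the permutation representation on $\ell^2(X)$ extends to a representation $\pi$ of $C_r^*(\Gamma)$. By simplicity, $\pi$ is faithful.

Let $\Omega$ be the set of states $\omega$ on $B(\ell^2X)$ with $\omega\circ\pi=\tau$. It is compact and convex. It is nonempty by the Hahn–Banach theorem, because $\pi$ is faithful. It is invariant under conjugation by each $\pi(\lambda_s)$, because $\tau$ is a trace. The map
$$\Omega\to K,\qquad\omega\mapsto\int_Xx\,d\nu(x),\quad\text{where }\nu=\omega|_{\ell^\infty(X)},$$
is continuous, affine and equivariant. By minimality it is onto. Fix $\omega\in\Omega$ that is sent to $m$, and let $\nu$ be its restriction.

For $h\in\Gamma$, let $X^h$ be the set of points of $X$ fixed by $h$. In the decomposition
$$m=\int_{X^h}x\,d\nu(x)+\int_{X\setminus X^h}x\,d\nu(x),$$
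the first term is fixed by $h$, and by (E) it equals $\nu(X^h)\,m$. Therefore $\nu(X^h)=0$ whenever $h\notin\Gamma_m$. As $F$ is finite, the set
$$Y=\{x\in X:F\cap\Gamma_x\subset F\cap\Gamma_m\}$$
has $\nu(Y)=1$. All points of $X$ are extreme, so the choice of $m$ gives $F\cap\Gamma_x=F\cap\Gamma_m$ for every $x\in Y$.

Suppose that $g\in F\cap\Gamma_m$. Then $g$ fixes $Y$ pointwise, so $\pi(\lambda_g)1_Y=1_Y$. Since $\omega(1_Y)=1$, the Cauchy–Schwarz inequality gives $\omega(a)=\omega(a1_Y)$ for every operator $a$. Hence
$$0=\tau(\lambda_g)=\omega(\pi(\lambda_g))=\omega(\pi(\lambda_g)1_Y)=1,$$
a contradiction. ∎

## 4. Proof of the theorem

**(1)⇒(2).** Let $M\subset L(\Gamma)$ be amenable. Extend $E_M$ to a ucp map $\Phi:B(\ell^2\Gamma)\to M$, and let $m_0$ be the restriction of $\tau\circ\Phi$ to $\ell^\infty(\Gamma)$. Choose a minimal convex $\Gamma$-set $K$ inside the closed convex hull of the orbit of $m_0$.

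Fix a finite set $F\subset\Gamma\setminus\{e\}$ and $\varepsilon>0$. By Lemmas 3 and 2, some $m\in K$ is disjoint from $gm$ for every $g\in F$. So there are sets $A_g\subset\Gamma$ such that the continuous affine function
$$u(\mu)=\sum_{g\in F}\big(\mu(A_g)+(g\mu)(A_g^c)\big)$$
satisfies $u(m)<\varepsilon$. Since $m$ lies in the closed convex hull of the orbit of $m_0$, we have $u(sm_0)<\varepsilon$ for some $s\in\Gamma$.

Apply Lemma 1 to the ucp map $x\mapsto\Phi(\lambda_s^*x\lambda_s)$, whose associated mean is $sm_0$. This gives
$$\sum_{g\in F}\|E_M(\lambda_{s^{-1}gs})\|_2^2\le2u(sm_0)<2\varepsilon .$$
By (U), $M$ is not confined.

**(2)⇒(3).** If $H\le\Gamma$ is amenable, then so is $M=L(H)$. The sum in (U) is then the integer $|F\cap sHs^{-1}|$. So for each finite $F\subset\Gamma\setminus\{e\}$ it vanishes for some $s$.

**(3)⇒(1).** Let $J$ be a proper closed ideal of $C_r^*(\Gamma)$. The states on $B(\ell^2\Gamma)$ that vanish on $J$ form a compact, convex, invariant set. This set is nonempty, since a state of $C_r^*(\Gamma)/J$ can be pulled back and extended. The restrictions of these states to $\ell^\infty(\Gamma)$ therefore form a convex $\Gamma$-set. Choose a minimal convex $\Gamma$-set $K$ inside it, an extreme point $m$ of $K$, and a state $\omega$ that vanishes on $J$ and restricts to $m$.

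If $g\notin\Gamma_m$, then $m$ and $gm$ are disjoint by Lemma 2. Lemma 1, with $N=\mathbb C$ and $\Phi=\omega$, gives
$$\omega(\lambda_g)=0\qquad\text{for all }g\notin\Gamma_m .$$

The subgroup $\Gamma_m$ is amenable, so it is not confined. For each finite $F\subset\Gamma\setminus\{e\}$, choose $s_F$ with $s_F^{-1}Fs_F\cap\Gamma_m=\emptyset$. Then $(s_F\omega)(\lambda_g)=0=\tau(\lambda_g)$ for all $g\in F$. As $F$ increases, the states $s_F\omega$ therefore converge to $\tau$ pointwise on $C_r^*(\Gamma)$. Each of them vanishes on $J$, so $\tau$ does too. Since $\tau$ is faithful, $J=0$. ∎

## 5. Remarks

**Powers averaging also follows.** The proof of (1)⇒(2) works unchanged for any ucp map $\Phi$ as in Lemma 1. For C\*-simple $\Gamma$, it gives a net $(s_i)$ with $\|\Phi(\lambda_{s_i^{-1}gs_i})\|_2\to0$ for all $g\neq e$.

As in [H, K], write a bounded functional $\psi$ on $C_r^*(\Gamma)$ as a linear combination of four states. Extend these to $B(\ell^2\Gamma)$ and take them as the coordinates of a map $\Phi$ into $\mathbb C^4$ with the uniform trace. Then $\psi(\lambda_{s_i}^*a\lambda_{s_i})\to\psi(\tau(a)1)$ for all $a\in C_r^*(\Gamma)$. By the Hahn–Banach theorem, $\tau(a)1$ lies in the norm-closed convex hull of $\{\lambda_s^*a\lambda_s:s\in\Gamma\}$. This recovers the Haagerup–Kennedy theorem.

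**Sources of the ideas.** Minimal compact convex invariant sets go back to Furstenberg and Glasner [G]. Experts will recognize $K$ as a copy of $\operatorname{Prob}(\partial_F\Gamma)$, although this identification is never used.

Lemma 1 is a quantitative form of the cut-off arguments in [BC, H, AJ]. In Lemma 2, the identity $T|_K=\mathrm{id}$ is a form of Hamana's rigidity [Ha], and the argument with $m\wedge m'$ is classical in ergodic theory. Testing simplicity on the quasi-regular representation of a stabilizer, as in Lemma 3, is an idea taken from [BKKO].
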